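\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\e}{\mathbf{e}}

\begin{document}
\title[Fock projections with matrix weights]
{A short proof of the matrix weighted inequality for Fock projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Wang proved that, for $1\leq p\leq\infty$, a restricted
$\A_p$-condition characterizes the matrix weights $W$ for which the Fock
projection is bounded on $L^p_{\alpha,W}(\C^n;\C^d)$. We give a short,
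self-contained proof of their theorem, including the maximal projection and the
norm estimates. It treats all exponents at once and uses neither reducing
operators nor the duals of the weighted spaces. Both norm estimates improve
along the way.
\end{abstract}
\maketitle

\section{Introduction}

The aim of this paper is to give a simple proof of the theorem of Chen and Wang
\cite{CW} on Fock projections and matrix weights. Let us first describe the
setting. A $d\times d$ matrix weight on $\C^n$ is a matrix-valued function $W$,
positive definite almost everywhere, such that $W$ and $W^{-1}$ are locally
integrable with respect to the Lebesgue measure $dv$. For $\alpha>0$ and
$1\leq p\leq\infty$, let $L^p_{\alpha,W}(\C^n;\C^d)$ be the space of measurable
$f:\C^n\to\C^d$ with
$$\|f\|_{L^p_{\alpha,W}(\C^n;\C^d)}
:=\left\|e^{-\frac{\alpha}{2}|\cdot|^2}|Wf|\right\|_{L^p(dv)}<\infty.$$
The subscript $W$ is dropped when $W$ is the identity matrix. With
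$d\lambda_\alpha(u)=(\alpha/\pi)^ne^{-\alpha|u|^2}dv(u)$, the Fock projection
and its matrix weighted maximal version are
\begin{align*}
P_\alpha f(z)&:=\int_{\C^n}f(u)e^{\alpha\langle z,u\rangle}d\lambda_\alpha(u),\\
P^+_{\alpha,W}f(z)&:=\int_{\C^n}\left|W(z)W^{-1}(u)f(u)\right|
\big|e^{\alpha\langle z,u\rangle}\big|\,d\lambda_\alpha(u).
\end{align*}

The model for weighted estimates of this kind is Muckenhoupt's $A_p$-condition,
which governs the maximal function and the Hilbert transform \cite{HMW,Mu}. Its
matrix form is due to Treil and Volberg \cite{TV} for $p=2$, and to Nazarov and
Treil \cite{NT} and Volberg \cite{Vo} for $1<p<\infty$. It is equivalent to the
uniform boundedness of the averages over cubes; see \cite{Go,TV} and
\cite[Proposition 6.6]{BC}. Hyt\"onen, Li, Yang and Yuan \cite{HLYY} recently
extended this equivalence to operator weights on Banach spaces, where they
compare the averaged norms of different cubes directly, without reducing
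operators. Local matrix weights are studied in \cite{HYYZ}.

For the Fock projection, only cubes of one fixed side length $r$ matter.
Isralowitz \cite{Is} discovered this for scalar weights and $1<p<\infty$, and
Cascante, F\`abrega and Pel\'aez \cite{CFP} treated $p=1$ on $\C$. Chen and Wang
settled the matrix case, first for $p=2$ and $n=1$ in \cite{CW2}, and then in
general in \cite[Theorem 3.1]{CW}. Theirs is the only proof of the general
theorem that we know of. Its necessity part introduces auxiliary operators built
from normalized reproducing kernels, transfers their bounds to the dual weighted
space, and then estimates a pairing from below. Its sufficiency part uses
reducing operators, hence John's ellipsoid theorem, together with two scales of
cubes and a duality argument with separate cases $p=1$, $1<p<\infty$ and
$p=\infty$.

We prove the full result, Theorem \ref{main} below, without these steps.
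Necessity follows from one identity, \eqref{identity}, which expresses the plain
average over a cube through $P_\alpha$ and bounded scalar multipliers. For
sufficiency, Minkowski's inequality and Auerbach's lemma reduce $P^+_{\alpha,W}$
to a convolution on $\ell^p(\Z^{2n})$. The resulting lower bound for
$\|P_\alpha\|$ contains the $\A_{p,r}$-constant of $W$ instead of its square
root. The upper bound for $\|P^+_{\alpha,W}\|$ contains $d$ instead of $d^{7/2}$
or $d^{9/2}$, and is uniform in $p$.

Several ingredients are borrowed. The two lemmas of Section \ref{pre} are known,
and we include their proofs. Expanding the Fock kernel in a power series about
the center of a cube is the idea of \cite[Proposition 3.2]{CW} and \cite{CW2}.
Our observation is that the normalized kernels can be absorbed into the
multipliers, after which nothing remains to be proved. In this form the argument
resembles Janson's expansion of the reciprocal of a kernel \cite{Ja}. Tiling
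$\C^n$ and comparing cubes along a chain is the scheme of \cite[Section 3]{Is},
which is also followed in \cite{CW}.

Section \ref{pre} defines the weights and recalls the two lemmas. Section
\ref{ma} contains the theorem and its proof, followed by a bound for
$\|P_\alpha\|$ that does not depend on $d$.

As for notation, $1/p+1/p'=1$, and $\chi_E$ is the indicator of a set $E$. We
identify $\C^n$ with $\mathbb{R}^{2n}$. Cubes are axis-parallel, and $Q_r(a)$
has center $a$ and side length $r$. The mean of $f$ over a cube $Q$ is
$\E_Qf:=v(Q)^{-1}\int_Qf\,dv$. The norms of $|f|$ in $L^p(\C^n,dv)$ and in
$L^p(Q,dv/v(Q))$ are written $\|f\|_p$ and $\|f\|_{p,Q}$.

\section{Preliminaries and definitions}\label{pre}

Let $W$ be a matrix weight, $1\leq p\leq\infty$, and $Q$ a cube. For
$\x,\y\in\C^d$, put
\begin{gather*}
\rho_{p,Q}(\x):=\|W\x\|_{p,Q},\qquad
\rho^*_{p',Q}(\y):=\|W^{-1}\y\|_{p',Q},\\
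(\rho_{p,Q})^*(\y):=\sup\{|\langle\x,\y\rangle|:\rho_{p,Q}(\x)\leq1\}.
\end{gather*}
As in \cite{CW}, we call $W$ an $\A_{p,r}$-weight if there is $0<C<\infty$ such
that
\begin{equation}\label{Apr}
\rho^*_{p',Q}(\y)\leq C(\rho_{p,Q})^*(\y),\qquad \y\in\C^d,
\end{equation}
for all cubes $Q$ of side length $r$. The best such $C$ is $[W]_{\A_{p,r}}$.

Condition \eqref{Apr} forces all three quantities to be finite, so that they are
norms. Indeed, if $\y$ is orthogonal to the subspace on which $\rho_{p,Q}$ is
finite, then the right side of \eqref{Apr} vanishes, and so $\y=0$. In
particular, \eqref{Apr} gives $W^{-1}\in L^{p'}(Q)$, and every $f$ with
$\|Wf\|_{p,Q}<\infty$ is then integrable on $Q$.

We shall use the definition only through the following reformulation.

\begin{lemma}\label{average}
For a given cube $Q$ and constant $C$, condition \eqref{Apr} is equivalent to
\begin{equation}\label{ave}
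\rho_{p,Q}(\E_Qf)\leq C\|Wf\|_{p,Q},\qquad f\in L^1(Q;\C^d).
\end{equation}
\end{lemma}

\begin{proof}
Since $\langle f,\y\rangle=\langle Wf,W^{-1}\y\rangle$, H\"older's inequality
and its converse give
$$\rho^*_{p',Q}(\y)=\sup\left\{|\langle\E_Qf,\y\rangle|:
f\in L^1(Q;\C^d),\ \|Wf\|_{p,Q}\leq1\right\},$$
whether or not the left side is finite. (The converse needs only $f=W^{-1}g$
with $g$ bounded, and such $f$ are integrable.) Thus \eqref{ave} implies
\eqref{Apr}. For the other direction, take the supremum over all $\y$ with
$(\rho_{p,Q})^*(\y)\leq1$.
\end{proof}

A constant $f$ in \eqref{ave} shows that $[W]_{\A_{p,r}}\geq1$. The second fact
we need is Auerbach's classical lemma.

\begin{lemma}\label{auerbach}
For every norm $N$ on $\C^d$ there are linear functionals $\ell_1,\dots,\ell_d$
such that
$$\max_{1\leq j\leq d}|\ell_j(\x)|\leq N(\x)\leq\sum_{j=1}^d|\ell_j(\x)|,
\qquad\x\in\C^d.$$
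\end{lemma}

\begin{proof}
Choose $\e_1,\dots,\e_d$ in the closed unit ball of $N$ so as to maximize
$|\det(\e_1,\dots,\e_d)|$. They form a basis; write $\x=\sum_j\ell_j(\x)\e_j$.
The triangle inequality gives the upper bound. Replacing $\e_j$ by $\x$
multiplies the determinant by $\ell_j(\x)$, so $|\ell_j(\x)|\leq1$ whenever
$N(\x)\leq1$.
\end{proof}

\section{The main result}\label{ma}

\begin{theorem}\label{main}
For $\alpha>0$, $1\leq p\leq\infty$ and a $d\times d$ matrix weight $W$ on
$\C^n$, these four statements are equivalent:
\begin{enumerate}
\item[(a)] $P_\alpha$ is bounded on $L^p_{\alpha,W}(\C^n;\C^d)$;
\item[(b)] $P^+_{\alpha,W}$ is bounded from $L^p_\alpha(\C^n;\C^d)$ to
$L^p_\alpha(\C^n;\C)$;
\item[(c)] $W\in\A_{p,r}$ for every $r>0$;
\item[(d)] $W\in\A_{p,r}$ for some $r>0$.
\end{enumerate}
In that case, for every $r>0$,
\begin{equation}\label{norms}
\left(\frac{\alpha r^2}{\pi}\right)^ne^{-n\alpha r^2}[W]_{\A_{p,r}}
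\leq\|P_\alpha\|\leq\|P^+_{\alpha,W}\|
\leq c\,d\,[W]_{\A_{p,r}}^{c(1+\log[W]_{\A_{p,r}})},
\end{equation}
where $c$ depends only on $\alpha r^2$ and $n$.
\end{theorem}

Since $[W]_{\A_{p,r}}\geq1$ and $d\geq1$, \eqref{norms} contains the estimates
of \cite[Theorem 3.1]{CW}.

We begin by moving the Gaussian into the kernel. Let
$$\kappa(z,u):=e^{\alpha\langle z,u\rangle-\frac\alpha2|z|^2-\frac\alpha2|u|^2},
\qquad\text{so that}\quad|\kappa(z,u)|=e^{-\frac\alpha2|z-u|^2},$$
and set
\begin{align*}
Tf(z)&:=\left(\frac\alpha\pi\right)^n\int_{\C^n}\kappa(z,u)f(u)\,dv(u),\\
T^+f(z)&:=\left(\frac\alpha\pi\right)^n
\int_{\C^n}|\kappa(z,u)|\,|W(z)f(u)|\,dv(u).
\end{align*}
With $h=e^{\frac\alpha2|\cdot|^2}$ we have $P_\alpha(hf)=hTf$ and
$P^+_{\alpha,W}(hWf)=hT^+f$. Hence $\|P_\alpha\|$ and $\|P^+_{\alpha,W}\|$ are,
respectively, the best constants in
$$\|WTf\|_p\leq C\|Wf\|_p\qquad\text{and}\qquad\|T^+f\|_p\leq C\|Wf\|_p.$$
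If $W(z)$ is invertible and $T^+f(z)<\infty$, then the integral $Tf(z)$
converges absolutely and $|W(z)Tf(z)|\leq T^+f(z)$. This proves
(b)$\Longrightarrow$(a) and the middle inequality of \eqref{norms}. As
(c)$\Longrightarrow$(d) is trivial, two implications remain. In both we write
$t:=\alpha r^2$.

\begin{proof}[Proof of Theorem \ref{main}. (a)$\Longrightarrow$(c)]
Fix $r>0$ and $Q=Q_r(a)$. Comparing exponents, we see that
$$1=\frac{\kappa(z,u)}{\kappa(z,a)\overline{\kappa(u,a)}}\,
e^{-\alpha\langle z-a,u-a\rangle}.$$
Expand the last factor in its power series. This gives
$$\chi_Q(z)\chi_Q(u)=\sum_{\beta}\frac{(-\alpha)^{|\beta|}}{\beta!}\,
m_\beta(z)\kappa(z,u)\overline{m_\beta(u)},\qquad
m_\beta(z):=\chi_Q(z)\frac{(z-a)^\beta}{\kappa(z,a)},$$
where $\beta$ runs over the multi-indices in $\{0,1,2,\dots\}^n$. On $Q$ we have
$|z_j-a_j|^2\leq r^2/2$ for each $j$, so
\begin{equation}\label{sum}
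\sum_\beta\frac{\alpha^{|\beta|}}{\beta!}\|m_\beta\|_\infty^2
\leq e^{nt/2}\sum_\beta\frac{(t/2)^{|\beta|}}{\beta!}=e^{nt}.
\end{equation}
In particular the expansion converges uniformly. Let $f\in L^1(Q;\C^d)$ satisfy
$\|Wf\|_{p,Q}<\infty$, and extend it by zero. Integrating the expansion against
$(\alpha/\pi)^nf(u)\,dv(u)$ yields
\begin{equation}\label{identity}
\left(\frac t\pi\right)^n\chi_Q\,\E_Qf
=\sum_\beta\frac{(-\alpha)^{|\beta|}}{\beta!}\,m_\beta\,T(\overline{m_\beta}f).
\end{equation}
Multiply by $W$ and take $L^p$-norms. The $m_\beta$ are scalar, so they commute
with $W$, and \eqref{sum} gives
$$\left(\frac t\pi\right)^n\rho_{p,Q}(\E_Qf)
\leq e^{nt}\|P_\alpha\|\,\|Wf\|_{p,Q}.$$
By Lemma \ref{average}, this proves (c) and the first inequality of
\eqref{norms}.
\end{proof}

For the converse, tile $\C^n$ by the cubes $I_\nu:=Q_r(r\nu)$, $\nu\in\Z^{2n}$.
Write $N_\nu:=\rho_{p,I_\nu}$ and $|\nu|_1:=\sum_j|\nu_j|$. We need two
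consequences of \eqref{ave}.

\begin{lemma}\label{two}
Let $W\in\A_{p,r}$ and $A=[W]_{\A_{p,r}}$. If $\nu,\mu\in\Z^{2n}$, $\x\in\C^d$
and $\|Wf\|_p<\infty$, then
\begin{align}
N_\nu(\x)&\leq(2A)^{2|\nu-\mu|_1}N_\mu(\x),\label{chain}\\
\E_{I_\mu}\big(N_\mu(f)\big)&\leq dA\|Wf\|_{p,I_\mu}.\label{inside}
\end{align}
\end{lemma}

\begin{proof}
Let $Q$ have side length $r$, and let $Q'$ be its translate by $r/2$ along a real
coordinate axis. The function $\chi_{Q'}\x$ has mean $\x/2$ on $Q$, so
\eqref{ave} gives $\rho_{p,Q}(\x)\leq2A\rho_{p,Q'}(\x)$. It takes $2|\nu-\mu|_1$
such translations to move $I_\nu$ to $I_\mu$, and \eqref{chain} follows.

Next apply Lemma \ref{auerbach} to $N_\mu$, and choose measurable unimodular
functions $\varepsilon_j$ with $\varepsilon_j\ell_j(f)=|\ell_j(f)|$. Then
$$\E_{I_\mu}\big(N_\mu(f)\big)\leq\sum_{j=1}^d\E_{I_\mu}|\ell_j(f)|
=\sum_{j=1}^d\ell_j\big(\E_{I_\mu}(\varepsilon_jf)\big)
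\leq\sum_{j=1}^dN_\mu\big(\E_{I_\mu}(\varepsilon_jf)\big).$$
By \eqref{ave}, each term on the right is at most $A\|Wf\|_{p,I_\mu}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}. (d)$\Longrightarrow$(b)]
Take any $r>0$ with $W\in\A_{p,r}$, put $A=[W]_{\A_{p,r}}$, and let
$\|Wf\|_p<\infty$. For $z\in I_\nu$ and $u\in I_\mu$, the distance from $z-u$ to
$r(\nu-\mu)$ is at most $\sqrt{2n}\,r$. Thus
$r^2|\nu-\mu|^2\leq2|z-u|^2+4nr^2$, and
\begin{equation}\label{gauss}
\left(\frac t\pi\right)^n|\kappa(z,u)|\leq\gamma_{\nu-\mu},\qquad
\text{where}\quad\gamma_k:=\left(\frac{te^t}{\pi}\right)^ne^{-t|k|^2/4}.
\end{equation}
It follows that
$$T^+f(z)\leq\sum_\mu\frac{\gamma_{\nu-\mu}}{v(I_\mu)}
\int_{I_\mu}|W(z)f(u)|\,dv(u),\qquad z\in I_\nu.$$
Minkowski's integral inequality in the variable $z$, followed by Lemma
\ref{two}, gives
\begin{equation}\label{conv}
\begin{split}
\|T^+f\|_{p,I_\nu}
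&\leq\sum_\mu\gamma_{\nu-\mu}\,\E_{I_\mu}\big(N_\nu(f)\big)\\
&\leq dA\sum_\mu\gamma_{\nu-\mu}(2A)^{2|\nu-\mu|_1}\|Wf\|_{p,I_\mu}.
\end{split}
\end{equation}
The last sum is a convolution on $\Z^{2n}$. For any function $F$, the
$\ell^p$-norm of $(\|F\|_{p,I_\nu})_\nu$ equals $r^{-2n/p}\|F\|_p$. Young's
inequality for $\ell^1*\ell^p$ therefore shows that
$$\|P^+_{\alpha,W}\|\leq dA\sum_{k\in\Z^{2n}}\gamma_k(2A)^{2|k|_1}
=dA\left(\frac{te^t}{\pi}\right)^n
\bigg(\sum_{j\in\Z}e^{-tj^2/4+2|j|\log(2A)}\bigg)^{2n}.$$
Finally, $2|j|\log(2A)\leq tj^2/8+8t^{-1}\log^2(2A)$ and
$\log^2(2A)\leq1+2\log^2A$. Hence
$$\|P^+_{\alpha,W}\|\leq C(t,n)\,d\,A^{1+\frac{32n}{t}\log A}.$$
This gives (b) and the last inequality of \eqref{norms}, and the theorem is
proved.
\end{proof}

We close with a supplement that is not needed for Theorem \ref{main}. The factor
$d$ entered only through \eqref{inside}, where the norm stands inside the
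average. For $P_\alpha$ itself, the power series lets us keep it outside.

\begin{proposition}\label{free}
Let $\alpha,r>0$, $1\leq p\leq\infty$ and $W\in\A_{p,r}$. Then
$$\|P_\alpha\|\leq c\,[W]_{\A_{p,r}}^{c(1+\log[W]_{\A_{p,r}})},$$
where $c$ depends only on $\alpha r^2$ and $n$.
\end{proposition}

\begin{proof}
Keep the notation above, and let $a=r\nu$ and $b=r\mu$. Then
$$\kappa(z,u)=\phi(z)\psi(u)e^{\alpha\langle z-a,u-b\rangle},\qquad
\phi:=\frac{\kappa(\cdot,b)}{\kappa(a,b)},\quad\psi:=\kappa(a,\cdot).$$
On $I_\nu\times I_\mu$ we have $\alpha|\langle z-a,u-b\rangle|\leq nt/2$, so
\eqref{gauss} implies
$$\left(\frac t\pi\right)^n\sup_{I_\nu}|\phi|\,\sup_{I_\mu}|\psi|
\leq e^{nt/2}\gamma_{\nu-\mu}.$$
For $z\in I_\nu$, expanding the exponential gives
$$T(\chi_{I_\mu}f)(z)=\left(\frac t\pi\right)^n
\sum_\beta\frac{\alpha^{|\beta|}}{\beta!}\,\phi(z)(z-a)^\beta\,
\E_{I_\mu}\Big(\psi\,\overline{(\cdot-b)^\beta}f\Big).$$
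Estimate the $N_\nu$-norm of each mean by \eqref{chain} and \eqref{ave}. Since
$\sum_\beta(t/2)^{|\beta|}/\beta!=e^{nt/2}$, we obtain
$$\|WT(\chi_{I_\mu}f)\|_{p,I_\nu}
\leq e^{nt}A\,\gamma_{\nu-\mu}(2A)^{2|\nu-\mu|_1}\|Wf\|_{p,I_\mu}.$$
Summing over $\mu$ bounds $\|WTf\|_{p,I_\nu}$ by the last expression in
\eqref{conv}, with $e^{nt}$ in place of $d$. Young's inequality now applies as
before.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} M. Bownik and D. Cruz-Uribe,
\emph{Extrapolation and factorization of matrix weights}, arXiv:2210.09443.

\bibitem{CFP} C. Cascante, J. F\`abrega and J. A. Pel\'aez,
\emph{Littlewood--Paley formulas and Carleson measures for weighted Fock spaces
induced by $A_\infty$-type weights}, arXiv:1612.07458.

\bibitem{CW2} J. Chen and M. Wang,
\emph{Weighted norm inequalities, embedding theorems and integration operators
on vector-valued Fock spaces}, Math. Z. \textbf{307} (2024).

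\bibitem{CW} J. Chen and M. Wang,
\emph{Fock projections on vector-valued $L^p$-spaces with matrix weights},
arXiv:2408.13537, version dated October 25, 2025.

\bibitem{Go} M. Goldberg,
\emph{Matrix $A_p$ weights via maximal functions},
Pacific J. Math. \textbf{211} (2003), 201--220.

\bibitem{HMW} R. Hunt, B. Muckenhoupt and R. Wheeden,
\emph{Weighted norm inequalities for the conjugate function and Hilbert
transform}, Trans. Amer. Math. Soc. \textbf{176} (1973), 227--251.

\bibitem{HLYY} T. P. Hyt\"onen, Y. Li, D. Yang and W. Yuan,
\emph{Real-variable theory of function spaces with operator-valued $A_p$ weights
in Banach spaces}, arXiv:2604.18303.

\bibitem{HYYZ} T. Hyt\"onen, D. Yang, W. Yuan and M. Zhang,
\emph{Local matrix Muckenhoupt weights and quantitative weighted inequalities
achieving global best known exponents}, arXiv:2609.19597.

\bibitem{Is} J. Isralowitz,
\emph{Invertible Toeplitz products, weighted norm inequalities, and $A_p$
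weights}, J. Operator Theory \textbf{71} (2014), 381--410.

\bibitem{Ja} S. Janson,
\emph{Mean oscillation and commutators of singular integral operators},
Ark. Mat. \textbf{16} (1978), 263--270.

\bibitem{Mu} B. Muckenhoupt,
\emph{Weighted norm inequalities for the Hardy maximal function},
Trans. Amer. Math. Soc. \textbf{165} (1972), 207--226.

\bibitem{NT} F. Nazarov and S. Treil,
\emph{The hunt for a Bellman function: applications to estimates for singular
integral operators and to other classical problems of harmonic analysis},
Algebra i Analiz \textbf{8} (1996), no.~5, 32--162.

\bibitem{TV} S. Treil and A. Volberg,
\emph{Wavelets and the angle between past and future},
J. Funct. Anal. \textbf{143} (1997), 269--308.

\bibitem{Vo} A. Volberg,
\emph{Matrix $A_p$ weights via $S$-functions},
J. Amer. Math. Soc. \textbf{10} (1997), 445--466.

\end{thebibliography}
\end{document}
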